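# Gluing along forests: a short proof of the Goldbring–Seward–Tucker-Drob theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldbring, Seward and Tucker-Drob proved that the theory of probability measure-preserving actions of an approximately treeable group has a model companion. We give a short, elementary proof. A Markov chain with finite state spaces, indexed by a random forest, yields one inequality by a union bound. That inequality, read as an axiom scheme, is the model companion.

## 1. Introduction

Let $\Gamma$ be a countable group. An *action* means a measure-preserving action of $\Gamma$ on a probability space, not necessarily standard. The measure algebras of actions are the models of a universal theory $T_\Gamma$ in continuous logic (see [BBHU] for the logic). This theory *has a model companion* if its existentially closed (e.c.) models form an axiomatizable class.

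The group $\Gamma$ is *approximately treeable* if it has a free action $(X,\mu)$ with the following property. For every finite $H\subseteq\Gamma$ and $\varepsilon>0$ there is a measurable acyclic graph on $X$, with each edge inside an orbit, such that
$$\mu\{x: Hx\text{ lies in one component}\}>1-\varepsilon .$$

**Theorem** (Goldbring–Seward–Tucker-Drob [GST]). *If $\Gamma$ is approximately treeable, then $T_\Gamma$ has a model companion.*

**Previous work.** The amenable case is due to Berenstein and Henson (see the account in [GST]). Berenstein, Henson and Ibarlucía [BHI] treated free groups using stability theory. The theorem above contains both results. It is the most general result listed in Ibarlucía's account of August 2026 [I], and I know of no proof other than the original one.

That proof has two stages.

1. Using relatively independent joinings, it reduces the theorem to the openness of certain maps between spaces of shift-invariant measures [GST, §5.5].
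2. To prove openness [GST, §§7.2–7.5], it approximates a disintegration by continuous families of non-atomic measures on a Cantor space. It introduces a topology on "map-measure pairs", constructs a continuous family of isomorphisms between those measures, and composes them along a random forest. It then proves continuity and equivariance of two measure-valued constructions and takes successive limits.

**What is new.** I keep the idea from [GST] of coupling approximate conditional laws along an independent random forest. Two changes remove the machinery of both stages.

* Only conditional laws on one *finite window* are coupled. The couplings are then explicit matrices, and a union bound replaces all the continuity arguments (Proposition 3).
* The resulting bound is a *quantifier-free formula*, so it can itself serve as the axiom (Theorem 4). No open mapping criterion is needed.

The proof uses no result of [GST]. Its measure-theoretic tools are conditional expectation and Kolmogorov's extension theorem. Lemmas 1 and 2 are classical, but are proved here in full.

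The proof also gives explicit $\forall\exists$ axioms for every approximately treeable group. In [GST], explicit axioms are given for treeable groups, while the axioms in the general case are extracted from openness. Like the axioms of [BHI] for free groups, ours bound the error of a solution by the inconsistency of the data.

Sections 2–5 contain the whole proof. A short independent appendix shows that the hypothesis on $\Gamma$ cannot simply be dropped.

## 2. Unwinding the definitions

Every model of $T_\Gamma$ comes from an action by point maps, and every embedding of models comes from an equivariant measure-preserving map $Y\to X$. (Take Stone spaces, with the $\sigma$-algebras generated by the clopen sets.) We call $Y$ an *extension* of $X$, and regard functions on $X$ as functions on $Y$.

For laws on a finite set, put $\|p-q\|=\frac12\sum_u|p(u)-q(u)|$. This distance does not increase on passing to marginals. The distance between the laws of two random variables is at most the probability that the variables differ.

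An *alphabet* is a set of the form $\{0,1\}^n$. A *colouring* is a measurable map to an alphabet, that is, a finite tuple of measurable sets.

Let $B$ be an alphabet and $U\subseteq\Gamma$ a finite set. Each $g\in\Gamma$ maps $B^U$ to $B^{gU}$ by $(gw)(gh)=w(h)$, and so maps laws on $B^U$ to laws on $B^{gU}$. For a colouring $\beta:X\to B$, define $\beta_U:X\to B^U$ by $\beta_U(x)(h)=\beta(h^{-1}x)$. Then
$$\beta_{gU}(x)=g\,\beta_U(g^{-1}x).\tag{1}$$

**Existential closedness.** By definition, $X$ is e.c. if $\inf_y\varphi(a,y)$ has the same value in $X$ as in every extension, for each quantifier-free $\varphi$ and each tuple $a$ from $X$. This is equivalent to:

> **(EC)** For every extension $Y$, all colourings $\alpha:X\to A$ and $\beta:Y\to B$, every finite $S\subseteq \Gamma$ containing $e$, and every $\varepsilon>0$, there is a colouring $\beta':X\to B$ with
> $$\|\operatorname{law}(\alpha,\beta'_S)-\operatorname{law}(\alpha,\beta_S)\|<\varepsilon .$$

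Indeed, with the second law fixed, the left side is a quantifier-free formula in $(\alpha,\beta')$ that vanishes at $\beta'=\beta$. Conversely, any quantifier-free $\varphi(a,\beta)$ is a continuous function of $\operatorname{law}(\alpha,\beta_S)$, once $S$ is large enough and $\alpha$ lists enough translates of $a$.

**Random forests.** For a graph $F$, let $F[V]$ be the subgraph induced on $V$. Let $e\in S\subseteq V\subseteq\Gamma$ with $V$ finite, and let $\varepsilon>0$. Call $(S,V,\varepsilon)$ *admissible* if there is a random forest $F$ with vertex set $\Gamma$, whose law is invariant under left translation, such that
$$\mathbb P\big(S\text{ lies in one component of }F[V]\big)>1-\varepsilon.\tag{2}$$

*If $\Gamma$ is approximately treeable, then for every finite $S\ni e$ and $\varepsilon>0$ some triple $(S,V,\varepsilon)$ is admissible.* To see this, take the acyclic graph given by the definition for $H=S^{-1}$. Join $g$ and $h$ in $F(x)$ when $g^{-1}x$ and $h^{-1}x$ are adjacent. By freeness $F(x)$ is a forest, and its law is invariant because $F(kx)=kF(x)$. With probability greater than $1-\varepsilon$, the set $S$ lies in one component of $F(x)$. Paths are finite, so (2) holds for all large enough $V$.

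## 3. Two classical constructions

Let $p$ and $q$ be laws on $B^U$ and $B^{U'}$, where $U,U'\subseteq\Gamma$ are finite. Write a bar for the restriction of a pattern, or the marginal of a law, to $U\cap U'$. Put
$$d(p,q)=\|\bar p-\bar q\|.$$
The first lemma is a form of the maximal coupling [L].

**Lemma 1.** *There is a coupling $J(p,q)$ of $p$ and $q$ under which the two patterns disagree on $U\cap U'$ with probability at most $d(p,q)$. It is Borel in $(p,q)$, and it commutes with translations and with exchanging $p$ and $q$.*

*Proof.* If $\bar u=\bar v=t$, put
$$J_0(u,v)=\frac{p(u)\,q(v)}{\max(\bar p(t),\bar q(t))},$$
reading $0/0$ as $0$. If $\bar u\ne\bar v$, put $J_0(u,v)=0$. The two marginals of $J_0$ are at most $p$ and $q$. Its total mass is $\sum_t\min(\bar p(t),\bar q(t))=1-d(p,q)$. So its marginals are $p-p'$ and $q-q'$, where $p',q'\geq0$ both have mass $d(p,q)$. Take
$$J(p,q)=J_0+\frac{p'\otimes q'}{d(p,q)},$$
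omitting the last term if $d(p,q)=0$. All the stated properties can be read from the formula. ∎

The second lemma constructs a Markov chain indexed by a forest; compare [V], [WJ].

**Lemma 2.** *Let $F$ be a forest on $\Gamma$. Suppose each vertex $g$ carries a law $p_g$ on a finite set $E_g$, and each edge $\{g,h\}$ carries a coupling $J_{gh}$ of $p_g$ and $p_h$. Then there is a law $P$ on $\prod_gE_g$ with these vertex and edge marginals. It depends measurably on the forest and the given laws, and it commutes with relabelling the vertices and the states.*

*Proof.* Put $r_{gh}(u,v)=J_{gh}(u,v)/(p_g(u)p_h(v))$, with value $1$ when the denominator vanishes. Then $\sum_u p_g(u)r_{gh}(u,v)=1$ for every $v$, and likewise with the two vertices exchanged. For finite $L\subseteq\Gamma$ and $z\in\prod_{g\in L}E_g$, define
$$P_L(z)=\prod_{g\in L}p_g(z_g)\prod_{\{g,h\}\in F[L]}r_{gh}(z_g,z_h).\tag{3}$$
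If $g$ has degree at most $1$ in $F[L]$, then summing over $z_g$ turns $P_L$ into $P_{L\setminus\{g\}}$. By induction, each $P_L$ is a probability law.

Call a finite set $K$ *convex* if it contains every path of $F$ whose ends lie in $K$. Every finite set lies in a convex one: add the paths between its elements.

If $K$ is convex and $L\supsetneq K$ is finite, then some vertex of $L\setminus K$ has degree at most $1$ in $F[L]$. Otherwise we could walk in the finite forest $F[L]$ from a vertex of $L\setminus K$ in two directions, without backtracking, until both walks reach $K$. This would contradict convexity. Removing such vertices one at a time shows that $P_L$ has marginal $P_K$.

Kolmogorov's theorem now gives a unique law $P$ with marginal $P_K$ on every convex $K$. Vertices and edges are convex, so $P$ has the required marginals. Formula (3) commutes with relabelling, hence so does $P$. Along a fixed exhaustion $L\uparrow\Gamma$, the $P_L$-mass of any cylinder is eventually equal to its $P$-mass. This gives measurability. ∎

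## 4. The gluing inequality

Fix an admissible triple $(S,V,\varepsilon)$ and put $W=V^{-1}V$. This window is chosen so that
$$S\subseteq gW\quad\text{for every }g\in V.\tag{4}$$

Let $(X,\mu)$ be an action and let $p:X\to\operatorname{Prob}(B^W)$ be measurable. Think of $p(x)$ as a proposed conditional law of $\beta_W$ given $x$, for a colouring $\beta$ yet to be constructed. In view of (1), the corresponding proposal for $\beta_{gW}$ is
$$p_g(x)=g\,p(g^{-1}x)\in\operatorname{Prob}(B^{gW}).$$
The *defect* of $p$ measures how much these proposals conflict:
$$\Delta(p)=\sum_{\{g,h\}\subseteq V}\int d\big(p_g(x),p_h(x)\big)\,d\mu(x),$$
where the sum is over two-element subsets. For a colouring $\alpha$ of $X$, the law that $p$ predicts for $(\alpha,\beta_S)$ is
$$\operatorname{pred}(\alpha,p)=\int\delta_{\alpha(x)}\otimes p(x)|_S\;d\mu(x),$$
where $p(x)|_S$ is the marginal on $B^S$.

**Proposition 3.** *There are an extension $Y$ of $X$ and a colouring $\beta:Y\to B$ such that, for every colouring $\alpha$ of $X$,*
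$$\|\operatorname{law}(\alpha,\beta_S)-\operatorname{pred}(\alpha,p)\|\le\varepsilon+\Delta(p).$$

*Proof.* Let $\tau$ be an invariant law satisfying (2) on the space $\mathcal F$ of forests on $\Gamma$. Let $\Gamma$ act on $\Omega=\prod_{g\in\Gamma}B^{gW}$ by $(kz)_{kg}=k\,z_g$. For $x\in X$ and $F\in\mathcal F$, let $P_{x,F}$ be the law on $\Omega$ given by Lemma 2, with vertex laws $p_g(x)$ and edge laws $J(p_g(x),p_h(x))$.

By the two lemmas, $P_{x,F}$ is measurable in $(x,F)$. Since $p_{kg}(kx)=k\,p_g(x)$, they also give $P_{kx,kF}=k_*P_{x,F}$. Hence the measure
$$dP_{x,F}(z)\,d\tau(F)\,d\mu(x)\quad\text{on}\quad Y=X\times\mathcal F\times\Omega$$
is invariant under the diagonal action, and $Y$ is an extension of $X$. Put $\beta(x,F,z)=z_e(e)$. Then
$$\beta_S(x,F,z)(s)=(s^{-1}z)_e(e)=z_s(s)\qquad(s\in S).$$

Call an edge $\{g,h\}$ of $F$ *bad* if $z_g$ and $z_h$ disagree on $gW\cap hW$. By Lemma 1 and a union bound, $F[V]$ has a bad edge with probability at most $\Delta(p)$. So, outside an event of probability at most $\varepsilon+\Delta(p)$, each $s\in S$ is joined to $e$ by a path in $F[V]$ with no bad edge.

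By (4), the symbol $z_g(s)$ is defined at every vertex $g$ of this path, and it is therefore constant along the path. Thus $z_s(s)=z_e(s)$ for all $s\in S$. In other words, $\beta_S=z_e|_S$ outside the exceptional event. Finally, $z_e$ has conditional law $p(x)$ given $x$, so $(\alpha,z_e|_S)$ has law $\operatorname{pred}(\alpha,p)$. ∎

## 5. The axioms

The axioms say that, for finitely valued $p$, the bound of Proposition 3 can be approached without leaving $X$. Take an admissible triple $(S,V,\varepsilon)$, alphabets $A$ and $B$, and a function $\kappa:A\to\operatorname{Prob}(B^W)$, where $W=V^{-1}V$. The corresponding axiom is: *for every colouring $\alpha:X\to A$,*
$$\inf_{\beta:X\to B}\big\|\operatorname{law}(\alpha,\beta_S)-\operatorname{pred}(\alpha,\kappa\circ\alpha)\big\|\le\varepsilon+\Delta(\kappa\circ\alpha).\tag{$*$}$$

This is a first-order condition. Indeed, writing $X_a=\alpha^{-1}(a)$, we have
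$$\operatorname{pred}(\alpha,\kappa\circ\alpha)=\sum_{a\in A}\mu(X_a)\,\delta_a\otimes\kappa(a)|_S,$$
$$\Delta(\kappa\circ\alpha)=\sum_{\{g,h\}\subseteq V}\ \sum_{a,a'\in A}d\big(g\kappa(a),h\kappa(a')\big)\,\mu(gX_a\cap hX_{a'}).$$
So the norm and the defect in $(*)$ are fixed continuous functions of the measures of finitely many Boolean combinations of translates of the sets making up $\alpha$ and $\beta$. The axiom is the $\forall\exists$ condition
$$\sup_\alpha\,\inf_\beta\,\max\big(0,\ \|\cdots\|-\varepsilon-\Delta(\kappa\circ\alpha)\big)=0.$$
The theorem of [GST] therefore follows from the next statement.

**Theorem 4.** *Let $\Gamma$ be approximately treeable. An action of $\Gamma$ is e.c. if and only if it satisfies all the axioms $(*)$.*

*Proof.* Suppose $X$ is e.c. Apply Proposition 3 to $p=\kappa\circ\alpha$, and then apply (EC) to the resulting extension and colouring. This gives $(*)$.

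Conversely, suppose $X$ satisfies the axioms, and let $Y,\alpha,\beta,S,\varepsilon$ be as in (EC). Choose $V$ with $(S,V,\varepsilon)$ admissible, and put $W=V^{-1}V$. Let $p:X\to\operatorname{Prob}(B^W)$ be the conditional law of $\beta_W$ given $X$. It consists of finitely many conditional expectations, and
$$\operatorname{pred}(\alpha,p)=\operatorname{law}(\alpha,\beta_S)\tag{5}$$
holds for every colouring $\alpha$ of $X$.

Conditional expectation commutes with the action. So, by (1), $p_g$ is the conditional law of $\beta_{gW}$ given $X$. The marginals of $p_g$ and $p_h$ on $gW\cap hW$ then agree almost everywhere, since both are the conditional law of $\beta_{gW\cap hW}$. Hence $\Delta(p)=0$.

Put $\eta=\varepsilon/|V|^2$. Partition the finite-dimensional simplex $\operatorname{Prob}(B^W)$ into finitely many Borel cells of diameter at most $\eta$. Refining $\alpha$ only strengthens the conclusion of (EC), so we may assume that $\alpha(x)$ determines the cell containing $p(x)$. Then there is $\kappa:A\to\operatorname{Prob}(B^W)$ with $\|\kappa(\alpha(x))-p(x)\|\le\eta$ for all $x$. By the triangle inequality and (5),
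$$\Delta(\kappa\circ\alpha)\le\binom{|V|}{2}\,2\eta\le\varepsilon,\qquad\|\operatorname{pred}(\alpha,\kappa\circ\alpha)-\operatorname{law}(\alpha,\beta_S)\|\le\eta\le\varepsilon .$$

Now $(*)$ gives $\beta':X\to B$ with $\|\operatorname{law}(\alpha,\beta'_S)-\operatorname{pred}(\alpha,\kappa\circ\alpha)\|<3\varepsilon$. Therefore
$$\|\operatorname{law}(\alpha,\beta'_S)-\operatorname{law}(\alpha,\beta_S)\|<4\varepsilon .$$
Since $\varepsilon$ was arbitrary, (EC) holds. ∎

## Appendix. Some hypothesis on the group is needed

This appendix is not used above. No group without a model companion was known in [GST], and [I] lists the question as open. The following argument provides examples. The device of playing small scalar cocycles against property (T) is known from work on lifting properties of group C\*-algebras [ISW].

**Proposition 5.** *Let $G$ be a countable group with property (T), let $Z$ be an infinite central subgroup, and let $\Gamma=G/Z$. Then $T_\Gamma$ has no model companion.*

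For example, one can take $\Gamma=\mathrm{Sp}_4(\mathbb Z)$. Its preimage in the universal cover of $\mathrm{Sp}_4(\mathbb R)$ is a central extension by $\mathbb Z$ with property (T) [BHV, §1.7].

*Proof.* Every action has an e.c. extension, since $T_\Gamma$ is universal. By Łoś's theorem, it suffices to find e.c. actions whose ultraproduct is not e.c. We realize ultraproducts as Loeb spaces, as in [CKT].

Regard actions $X$ of $\Gamma$ as actions of $G$, and let $\mathbb T$ be the unit circle. A *cocycle* is a measurable map $c:G\times X\to\mathbb T$ with $c(gh,x)=c(g,x)c(h,g^{-1}x)$. It defines a unitary representation of $G$ on $L^2(X)$ by
$$(\pi_c(g)\xi)(x)=c(g,x)\,\xi(g^{-1}x).$$

The dual of $Z$ is an infinite compact metrizable group, so there are nontrivial characters $\chi_n$ of $Z$ with $\chi_n\to1$ pointwise. The formula $(gf)(h)=f(g^{-1}h)/f(g^{-1})$ defines an action of $G$ by automorphisms of the compact group $\{f\in\mathbb T^G:f(e)=1\}$. In this group, the set
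$$X_n=\{f: f(zh)=\chi_n(z)f(h)\text{ for all }z\in Z,\ h\in G\}$$
is an invariant coset of a closed subgroup, and $Z$ fixes it pointwise. With its Haar measure, $X_n$ is thus an action of $\Gamma$. It carries the cocycle $c_n(g,f)=f(g)$, which satisfies $c_n(z,\cdot)=\chi_n(z)$ for $z\in Z$. Replace $X_n$ by an e.c. extension, and pull back $c_n$.

The representation $\pi_{c_n}$ has no nonzero invariant vector, because $Z$ acts by $\chi_n$. By property (T), there are a finite $Q\subseteq G$ and $\delta>0$ such that
$$\max_{g\in Q}\|\pi_{c_n}(g)\xi-\xi\|_2\ge\delta\quad\text{for all $n$ and all measurable }\xi:X_n\to\mathbb T.\tag{6}$$

Let $X$ be a nonprincipal ultraproduct of the $X_n$, and let $c$ be the pointwise ultralimit of the $c_n$. Every finitely valued measurable $\xi:X\to\mathbb T$ is almost everywhere an ultralimit of such functions on the $X_n$. So the inequality in (6) holds for $\pi_c$ and every such $\xi$.

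On the other hand, $c(z,\cdot)=1$ for $z\in Z$. Hence
$$g^{-1}(x,t)=\big(g^{-1}x,\ t/c(g,x)\big)$$
defines an action of $\Gamma$ on $X\times\mathbb T$ extending $X$. On this extension the function $\xi(x,t)=t$ is fixed by $\pi_c$.

Approximate $\xi$ and the functions $c(g,\cdot)$, $g\in Q$, uniformly by finitely valued functions into $\mathbb T$, and code these by colourings $\beta$ and $\alpha$ respectively. If $X$ were e.c., then (EC), with $S$ the image of $Q\cup\{e\}$, would give a finitely valued $\xi':X\to\mathbb T$ with $\|\pi_c(g)\xi'-\xi'\|_2<\delta$ for all $g\in Q$. We have seen that this is impossible, so $X$ is not e.c. ∎
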